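# One Iteration Is Enough: Robust Stability and Constraint Satisfaction for Time-Distributed Model Predictive Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-distributed optimization implements model predictive control with a few optimizer iterations per sample. For constrained nonlinear systems, existing stability results for the real-time iteration assume a regular solution mapping, together with many iterations or fast sampling. This paper removes these requirements. We show that one full sequential quadratic programming step per sample, with a shifted warmstart, penalized state constraints and a fixed regularization, gives input-to-state stability and exact constraint satisfaction. The result holds for every horizon and on every compact set of strictly feasible states. It needs no line search, constraint qualification or second order condition. For costs with quadratic growth, the tuning, decay rate and disturbance margin are independent of the horizon. Two examples show that neither the shift nor the regularization can be omitted. The first also shows that the original small-gain theorem for unshifted schemes fails under its stated hypotheses.

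## 1 Introduction

Model Predictive Control (MPC) selects each input by solving an Optimal Control Problem (OCP). When there is no time to solve it accurately, one can keep an approximate solution in memory and apply $\ell$ optimizer iterations to it at each sample. This is known as Time-Distributed Optimization (TDO). Its best known instance is the Real-Time Iteration (RTI) [2], which takes one Sequential Quadratic Programming (SQP) step. Nominal stability of the RTI without inequality constraints was proved in [3].

Liao-McPherson, Nicotra and Kolmanovsky [1] analyzed constrained TDO as a feedback loop between plant and optimizer. Their main result [1, Theorem 4] asserts local Input-to-State Stability (ISS) for all sufficiently large $\ell$. It assumes that the OCP is strongly regular and that the optimizer converges at least q-linearly.

Later work follows the same route. Explicit iteration bounds for input-constrained linear-quadratic MPC appear in [4], and transient performance is studied in [5]. Zanelli, Tran-Dinh and Diehl [6] replace many iterations by a short sampling time, as do Chen, Bullo and Dall'Anese [7] and Di Gregorio, Carnevale and Notarstefano [8]. These results need a Lipschitz solution mapping, a contracting optimizer and an exponentially stable ideal loop. Na and Anitescu [9] obtain local tracking bounds with one Newton step per horizon shift, for equality-constrained problems under uniform second order and controllability conditions.

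A second line of work relies on cost decrease [10, 11, 12]. The closest result to ours is that of Feller and Ebenbauer [13], who prove stability and constraint satisfaction for linear plants with any number of iterations. These arguments use exactly simulated state trajectories, whereas RTI iterates violate the nonlinear dynamics, an obstacle pointed out in [6]. It can be avoided by restoring feasibility with inner iterations [14] or by enclosing linearization errors in tubes [15].

This paper treats the infeasible iterates directly. Its contributions are as follows.

(i) One regularized SQP step per sample gives ISS and robust constraint satisfaction, at the given sampling time and horizon, on any compact set of strictly feasible states (Theorem 3). Minimizers may be nonunique or discontinuous, and the initial guess need only be close to a strictly feasible plan. Under additive disturbances and as the horizon varies, no controller has a larger robust domain (Remark 4).

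(ii) For costs with quadratic growth, we give an explicit exponential ISS-Lyapunov function whose constants do not depend on the horizon (Theorem 4). For quadratic costs the regularization can be removed after a finite transient (Corollary 1).

(iii) We show that [1, Theorem 4] is false as stated (Section 8.1). We recover a local result for general q-linear optimizers by shifting the warmstart (Proposition 1). We also show that (i) fails for the unregularized RTI (Section 8.2).

Several ingredients are borrowed. The shift argument is from [10], and the use of a cost sublevel set to enforce relaxed constraints appears in [13]. Exact penalty merit functions for SQP go back to Han [16], and our subproblem is of prox-linear type [17]. A penalty on the initial-state mismatch is used for robustness in [18], and exponential weights along the horizon are used in sensitivity analysis [19]. To our knowledge, what is new is the use of a merit function as an ISS certificate for full-step RTI, and the stagewise estimate that makes it uniform in the horizon.

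Sections 2–4 give the notation, the controller and the class of optimizers. Section 5 proves ISS for this class. Sections 6 and 7 treat SQP, and Section 8 contains the examples.

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean norm and its induced norm, $\mathcal B$ for the closed unit ball, $\nabla$ for the Jacobian and $\partial$ for the convex subdifferential. Vector inequalities are componentwise. The classes $\mathcal K$, $\mathcal K_\infty$, $\mathcal{KL}$ and the notion of ISS are as in [20], and $\|\mathbf d\|=\sup_k\|d_k\|$. For $v=(v_0,\dots,v_N)$ and $\gamma\ge1$, let $\|v\|_\gamma^2=\sum_i\gamma^i\|v_i\|^2$.

If $\Delta$ minimizes a finite $\beta$-strongly convex function $Q$ over a convex set, then every $\Delta'$ in that set and every $v\in\partial Q(\Delta')$ satisfy

$$Q(\Delta)+\tfrac\beta2\|\Delta'-\Delta\|^2\le Q(\Delta'),\qquad \beta\|\Delta'-\Delta\|\le\|v\|. \tag{1}$$

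## 3 Problem Setting and Control Strategy

The plant is $x_{k+1}=f_d(x_k,u_k,d_k)$, with nominal model $f(x,u)=f_d(x,u,0)$. For a horizon $N\ge1$, the OCP is

$$\begin{aligned}\min_{\xi,\mu}\quad&V_f(\xi_N)+\sum_{i=0}^{N-1}l(\xi_i,\mu_i)\\ \text{s.t.}\quad&\xi_0=x,\quad \xi_{i+1}=f(\xi_i,\mu_i),\quad(\xi_i,\mu_i)\in\mathcal Z\ \ (i<N),\quad\xi_N\in\mathcal X_f,\end{aligned} \tag{2}$$

where $\mathcal Z=\{(x,u)\mid u\in\mathcal U,\ c(x,u)\le0\}$ and $\mathcal X_f=\{x\mid c_f(x)\le0\}$. The functions $c$ and $c_f$ may be nonconvex.

**Assumption 1.** The functions $f,l,V_f,c,c_f$ have locally Lipschitz first derivatives, and $f(0,0)=0$. The function $f_d$ is Lipschitz in $d$, uniformly on $\mathcal Z$. The sets $\mathcal Z,\mathcal X_f,\mathcal U$ are compact, and $\mathcal U$ is convex and contains $0$.

**Assumption 2.** We have $l(0,0)=V_f(0)=0$, $V_f\ge0$ on $\mathcal X_f$, and $l(x,u)\ge\alpha_l(\|x\|)$ on $\mathcal Z$ for some $\alpha_l\in\mathcal K_\infty$. There are $\epsilon_0>0$ and a map $\kappa_f:\mathcal X_f\to\mathcal U$ such that $c(0,0)\le-\epsilon_0$, $c_f(0)\le-\epsilon_0$ and, for all $x\in\mathcal X_f$ and $x^+=f(x,\kappa_f(x))$,

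$$c(x,\kappa_f(x))\le-\epsilon_0,\quad c_f(x^+)\le-\epsilon_0,\quad V_f(x^+)+l(x,\kappa_f(x))\le V_f(x). \tag{3}$$

**Remark 1.** Apart from the margin $\epsilon_0$, these are the terminal conditions of [1]. If $c$ depends only on $x$ and $c(0)<0$, a margin can always be obtained by shrinking $\mathcal X_f$ to a small sublevel set of $V_f$, the type of terminal set used in [12]. The law $\kappa_f$ need not be continuous.

Throughout, $L\ge1$ is a common Lipschitz constant for $f,l,V_f,c,c_f$ and their derivatives, on balls containing $\mathcal Z+\mathcal B$ or $\mathcal X_f+\mathcal B$ as appropriate. It is also a Lipschitz constant for $f_d$ in $d$.

A *plan* is a vector $w=(y_0,\dots,y_N)$ with $y_i=(\xi_i,\mu_i)$ for $i<N$ and $y_N=\xi_N$. Let $\mathcal W=\mathcal Z^N\times\mathcal X_f$. Put $(l_i,c_i)=(l,c)$ for $i<N$ and $(l_N,c_N)=(V_f,c_f)$. The *defects* of $w$ at the state $x$ are

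$$g_0=\xi_0-x,\qquad g_{i+1}=\xi_{i+1}-f(y_i).$$

A plan *has margin $\epsilon$ at $x$* if its defects vanish, its inputs lie in $\mathcal U$, and $c_i(y_i)\le-\epsilon$ for all $i$. Its inputs may saturate. The strictly feasible set $\Gamma_N^\circ$ consists of the states that admit a plan with positive margin. It is open, and by (3) it grows with $N$.

Fix a tightening $\epsilon\in(0,\epsilon_0)$, a level $r>0$, and weights $\nu\ge4r/\epsilon$ and $\rho>0$. Define

$$p(v)=\nu\max\{0,\ \epsilon+\max_jv_j\},\qquad J_i(y)=l_i(y)+p(c_i(y)),$$

$$\Phi_\gamma(w,x)=\sum_{i=0}^N\gamma^i\big(J_i(y_i)+\rho\|g_i\|\big). \tag{4}$$

We call $\Phi=\Phi_1$ the merit function and set

$$\Omega=\{(w,x)\mid w\in\mathcal W,\ \Phi(w,x)\le2r\}.$$

All terms of (4) are nonnegative on $\mathcal W$. Each $J_i$ vanishes at $0$ and has Lipschitz constant $G=(1+\nu)L$.

The shift of a plan is

$$\Sigma(w)=\big(y_1,\dots,y_{N-1},\ (\xi_N,\kappa_f(\xi_N)),\ f(\xi_N,\kappa_f(\xi_N))\big).$$

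Let $\mathcal T_\ell$ denote $\ell$ iterations of an optimizer $\mathcal T$, and let $\Xi w=\mu_0$. Starting from a guess $\tilde w_0$, the controller is

$$w_k=\mathcal T_\ell(\tilde w_k,x_k),\qquad u_k=\Xi w_k,\qquad\tilde w_{k+1}=\Sigma(w_k). \tag{5}$$

**Lemma 1.** *Let Assumptions 1 and 2 hold and let $w\in\mathcal W$. Then $\Sigma(w)\in\mathcal W$ and, for every $x^+$,*

$$\Phi(\Sigma(w),x^+)\le\Phi(w,\xi_0)-J_0(y_0)+\rho\|x^+-f(y_0)\|.$$

**Proof.** By (3), the last two stages of $\Sigma(w)$ satisfy their constraints and carry no penalty. Their total cost is at most $V_f(\xi_N)\le J_N(y_N)$. The defects of $\Sigma(w)$ at the state $f(y_0)$ are $g_1,\dots,g_N,0$. Replacing $f(y_0)$ by $x^+$ changes only the first of them. ∎

## 4 Optimization Strategy

We replace contraction towards a solution by a condition that does not refer to any solution.

**Definition 1.** A map $\mathcal T$ is a *descent optimizer* with constant $m>0$ if, for every $(w,x)\in\Omega$, the plan $w^+=\mathcal T(w,x)$ satisfies

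$$w^+\in\mathcal W,\qquad\xi_0^+=x,\qquad\Phi(w^+,x)\le\Phi(w,x)-m\|w^+-w\|^2. \tag{6}$$

The map may change from one call to the next.

**Remark 2.** Section 6 shows that a regularized SQP step satisfies (6) automatically. Any other solver can be used by accepting its output when (6) holds and taking that SQP step otherwise.

Near the origin, contracting optimizers fit Definition 1 without such a test. Let $R(\mu,x)$ be the plan obtained by simulating the inputs $\mu$ from $x$, and let $j(\mu,x)$ be its cost in (2).

**Proposition 1.** *Let Assumptions 1 and 2 hold. Suppose that $f,l,V_f$ are $C^2$, that $0\in\operatorname{Int}\mathcal U$, that $l>0$ on $\mathcal Z\setminus\{0\}$, and that $\nabla^2_\mu j(0,0)$ is positive definite with condition number $\kappa_0$. Let $\mu^*(x)$ be the minimizer of $j(\cdot,x)$ near $0$. Suppose that a map $\mathcal A$ satisfies*

$$\|\mathcal A(\mu,x)-\mu^*(x)\|\le a\|\mu-\mu^*(x)\|$$

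*near the origin, where $a^2\kappa_0<1$. Then $\mathcal T(w,x)=R(\mathcal A(\mu,x),x)$ is a descent optimizer for large $\rho$ and small $r$.*

**Proof.** For $\rho\ge1$, the set $\Omega$ shrinks to the origin as $r\to0$. For small $r$, all plans below therefore lie in $\mathcal W$ and carry no penalty.

Let $\hat w=R(\mu,x)$ and $\Theta=\sum_i\|g_i\|\le1$. By Lipschitz continuity there is a $C$, independent of $r$ and $\rho$, such that $\|\hat w-w\|\le C\Theta$ and $j(\mu,x)\le\sum_iJ_i(y_i)+C\Theta$. If $\rho\ge C+1$, then

$$\Phi(\hat w,x)\le\Phi(w,x)-\Theta\le\Phi(w,x)-C^{-2}\|\hat w-w\|^2.$$

Near the origin, the eigenvalues of $\nabla_\mu^2j$ lie in an interval $[h_1,h_2]$ with $a^2h_2<h_1$. Hence

$$\Phi(w^+,x)\le\Phi(\hat w,x)-\tfrac12(h_1-a^2h_2)\|\mu-\mu^*(x)\|^2.$$

Finally, $\|w^+-\hat w\|$ is at most a constant times $\|\mu-\mu^*(x)\|$. Combining these estimates gives (6). ∎

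An optimizer of the class considered in [1] defines such a map $\mathcal A$. One computes its initial states and costates from $\mu$ by simulation, sets any inequality multipliers to zero, runs $\ell$ iterations and extracts the inputs. A linear rate $\eta$ gives $a=O(\eta^\ell)$. A convergence order $q>1$ makes $a$ arbitrarily small near the origin, already for $\ell=1$.

## 5 ISS Properties of Suboptimal MPC

The merit function decreases by the applied stage cost and the squared step length. We show that these quantities, summed over $N+1$ samples, control the entire merit function.

**Theorem 1.** *Let Assumptions 1 and 2 hold, let $\mathcal T$ be a descent optimizer, and let $\ell\ge1$. There exist $\bar d>0$, $\omega\in\mathcal{KL}$ and $\chi\in\mathcal K$ with the following property. If $\tilde w_0\in\mathcal W$, $\Phi(\tilde w_0,x_0)\le r$ and $\|\mathbf d\|\le\bar d$, then (5) is well defined and, for all $k\ge0$,*

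$$(x_k,u_k)\in\mathcal Z,\qquad\alpha_l(\|x_k\|)\le\Phi(w_k,x_k)\le\omega\big(\Phi(\tilde w_0,x_0),k\big)+\chi(\|\mathbf d\|), \tag{7}$$

$$\sum_{j<k}l(x_j,u_j)\le\Phi(\tilde w_0,x_0)+\rho L\sum_{j<k}\|d_j\|. \tag{8}$$

**Proof.** Write $\Phi_k=\Phi(w_k,x_k)$, $\delta_k=\|w_k-\tilde w_k\|$, $T=N+1$ and $e=T\rho L\|\mathbf d\|$. By (6), $\Phi_0\le\Phi(\tilde w_0,x_0)\le r$.

As long as the pairs $(\tilde w_k,x_k)$ remain in $\Omega$, we have $w_k\in\mathcal W$, and its first stage is $(x_k,u_k)$. Lemma 1, (6) and the Cauchy–Schwarz inequality then give

$$\Phi_{k+1}\le\Phi_k-D_k+\rho L\|d_k\|,\qquad D_k=J_0(x_k,u_k)+\tfrac m\ell\delta_{k+1}^2. \tag{9}$$

Suppose that $\Phi_k\le r$ and $e\le r$. Each sample adds at most $e/T$ to the merit, so the next $T$ warmstarts lie in $\Omega$. With $D=D_k+\dots+D_{k+N}$, we obtain

$$\Phi_{k+T}\le\Phi_k-D+e. \tag{10}$$

We now bound $\Phi_k$ in terms of $D$. Let $\delta=\delta_{k+1}+\dots+\delta_{k+N}$, so that $\delta\le\sqrt{N\ell D/m}$. Stage $i$ of $w_k$ reaches the front of the plan after $i$ shifts, and the optimizer moves it by at most $\delta$ on the way. Thus the stages of $w_k$ satisfy

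$$\|y_i-(x_{k+i},u_{k+i})\|\le\delta\quad(i<N),\qquad\|\xi_N-x_{k+N}\|\le\delta.$$

Since $\alpha_l(\|x_{k+N}\|)\le D$, it follows that

$$\sum_{i<N}J_i(y_i)\le D+NG\delta,\qquad J_N(y_N)\le G\big(\delta+\alpha_l^{-1}(D)\big),\qquad\|g_{i+1}\|\le2L\delta+L\|\mathbf d\|.$$

As $g_0=0$, summation gives

$$\Phi_k\le\psi(D)+e,\qquad\psi(D):=D+G\alpha_l^{-1}(D)+T(G+2\rho L)\sqrt{N\ell D/m}. \tag{11}$$

Here $\psi\in\mathcal K_\infty$ and $\psi(s)\ge s$.

Put $\alpha(s)=\psi^{-1}(s/2)$. If $\Phi_k\ge2\psi(2e)$, then $e\le\Phi_k/2$, and (11) gives $D\ge\alpha(\Phi_k)\ge2e$. In this case (10) yields $\Phi_{k+T}\le\Phi_k-\alpha(\Phi_k)/2$. Otherwise, (10) yields $\Phi_{k+T}\le3\psi(2e)$. In both cases

$$\Phi_{k+T}\le\max\{\varphi(\Phi_k),\,3\psi(2e)\},\qquad\varphi(s):=\max_{0\le s'\le s}\big(s'-\alpha(s')/2\big).$$

The function $\varphi$ is continuous and nondecreasing, and $\varphi(s)<s$ for $s>0$. Its iterates $\varphi^n(s)$ therefore decrease to zero.

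Choose $\bar d$ such that $3\psi(2T\rho L\bar d)\le r$, which also ensures $e\le r$. By induction, the loop is defined for all time and

$$\Phi_{nT}\le\max\{\varphi^n(\Phi_0),3\psi(2e)\}\le r.$$

Between multiples of $T$ the merit grows by at most $e$. Hence (7) holds with

$$\omega(s,k)=\varphi^{\lfloor k/T\rfloor}(s)+2^{-k}s,\qquad\chi(s)=4\psi(2T\rho Ls).$$

Summing (9) gives (8). ∎

**Remark 3.** The merit function is Lipschitz and vanishes at the origin. If $l>0$ on $\mathcal Z\setminus\{0\}$, it is also bounded below on $\Omega$ by a class $\mathcal K$ function of $\|(w,x)\|$. Then (7) is an ISS estimate for the joint plant-optimizer state. When (2) has a Lipschitz solution $w^*(x)$, it also bounds the tracking error $w_k-w^*(x_k)$, as sought in [1].

## 6 Sequential Quadratic Programming

Given $(w,x)$, let $F_i=\nabla f(y_i)$ and

$$\hat J_i(\Delta_i)=l_i(y_i)+\nabla l_i(y_i)\Delta_i+p\big(c_i(y_i)+\nabla c_i(y_i)\Delta_i\big).$$

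The SQP step is $\mathcal T(w,x)=w+\Delta$, where $\Delta$ has stages $\Delta_i=(\Delta\xi_i,\Delta\mu_i)$ and $\Delta_N=\Delta\xi_N$, and solves

$$\begin{aligned}\min_\Delta\quad&\sum_{i=0}^N\Big(\hat J_i(\Delta_i)+\tfrac12\Delta_i^TH_i\Delta_i\Big)\\ \text{s.t.}\quad&g_0+\Delta\xi_0=0,\quad g_{i+1}+\Delta\xi_{i+1}-F_i\Delta_i=0,\quad\mu_i+\Delta\mu_i\in\mathcal U\ \ (i<N).\end{aligned} \tag{12}$$

The symmetric matrices $H_i$ may change at every step, subject to

$$\beta I\preceq H_i\preceq h\beta I \tag{13}$$

for fixed $\beta>0$ and $h\ge1$. A Gauss–Newton Hessian plus the Levenberg–Marquardt term $\beta I$ satisfies (13) with $h=2$ when $\beta$ is large.

Problem (12) is feasible (take $\Delta\mu=0$) and has a unique solution. If $\mathcal U$ is a polytope, it is a quadratic program with one slack variable per stage. The weight $\rho$ does not appear in (12) and is used only in the analysis.

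The next assumption is needed only for statements that are uniform in $N$.

**Assumption 3.** We have $0\in\operatorname{Int}\mathcal U$, and $l(y)\ge q_0\|y\|^2$ on $\mathcal Z$ for some $q_0>0$.

Under this assumption the origin is an interior minimizer of $l$ and $V_f$, so their gradients vanish there. With $\sigma=2q_0/L$, (3) gives

$$q_0\|x\|^2\le V_f(x)\le\tfrac L2\|x\|^2,\qquad V_f(f(x,\kappa_f(x)))\le(1-\sigma)V_f(x) \tag{14}$$

on $\mathcal X_f$. In particular $\sigma\le1$.

We first construct feedback gains that absorb defects. For gains $K_0,\dots,K_{N-1}$, put $P_i=\begin{bmatrix}I\\K_i\end{bmatrix}$ and $P_N=I$, and define

$$E_{i,i}=P_i,\qquad E_{j,i}=P_j(F_{j-1}P_{j-1})\cdots(F_iP_i)\quad(j>i).$$

**Lemma 2.** *Let Assumptions 1 and 2 hold. There are constants $M\ge1$, $\theta\in(0,1)$, $G_1>0$ and $0<\tau\le\min\{1,\epsilon/(2L)\}$, independent of $\beta$ and $\rho$, such that every $w\in\mathcal W$ with $\sum_iJ_i(y_i)\le2r$ admits gains with the following properties.*

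*(a) $\|E_{j,i}\|\le M\theta^{j-i}$ for $j\ge i$.*

*(b) Either $K_i=0$ or $\mu_i+\tau\mathcal B\subset\operatorname{Int}\mathcal U$.*

*(c) If $\|\Delta\|\le\tau$ and $s_i\in\partial\hat J_i(\Delta_i)$, then $\|(s_0,\dots,s_N)\|\le G_1$.*

*Under Assumption 3, the constants can be chosen independently of $N$. Moreover, in (c) we then have $\|s_i\|\le G_2\sqrt{J_i(y_i)}$, with $G_2$ independent of $N$ and $G_1=G_2\sqrt{2r}$.*

**Proof.** Each $\hat J_i$ is $G$-Lipschitz. For the first claim, take $K_i=0$, $\theta=1/2$, $M=(2L)^N$, $G_1=G\sqrt{N+1}$ and $\tau=\min\{1,\epsilon/(2L)\}$.

Now let Assumption 3 hold and write $\nabla f(0,0)=[A\ \ B]$. We claim that $(A,B)$ is stabilizable. Otherwise there is a complex unit vector $v$ with $v^*B=0$ and $v^*A=\zeta v^*$, where $|\zeta|\ge1$. Along the trajectory generated by $\kappa_f$ from any $x_0\in\mathcal X_f$,

$$|v^*x_{k+1}|\ge|v^*x_k|-\tfrac L2\|(x_k,u_k)\|^2,\qquad\sum_k\|(x_k,u_k)\|^2\le V_f(x_0)/q_0.$$

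Since $x_k\to0$, (14) gives $|v^*x_0|\le L^2\|x_0\|^2/(4q_0)$ for all small $x_0$. This forces $v=0$, a contradiction.

Choose $K$, $\theta\in(0,1)$ and an induced norm $\|\cdot\|_*$ with $\|A+BK\|_*<\theta$. Choose $\tau\le\min\{1,\epsilon/(2L)\}$ so small that $3\tau\mathcal B\subset\mathcal U$, $2L\tau<\epsilon_0-\epsilon$, and

$$\|\nabla_xf(y)+\nabla_uf(y)K\|_*\le\theta\quad\text{whenever }\|y\|\le\tau.$$

Call stage $i$ *small* if $\|y_i\|\le\tau$. Set $K_i=K$ at small stages and $K_i=0$ elsewhere. Then (b) holds.

Since $J_i(y_i)\ge q_0\|y_i\|^2$, at most $n_0=2r/(q_0\tau^2)$ stages are not small. At those stages $\|F_iP_i\|_*\le L'$, for a constant $L'\ge1$ independent of $N$. A product of $j-i$ consecutive factors therefore has norm at most $(L'/\theta)^{n_0}\theta^{j-i}$. Equivalence of norms gives (a).

At a small stage, the linearized constraints are at most $-\epsilon_0+2L\tau<-\epsilon$. The penalty is then inactive, and $\|s_i\|=\|\nabla l_i(y_i)\|\le L\|y_i\|$. At any other stage, $\|s_i\|\le G\le G\|y_i\|/\tau$. Thus (c) holds with $G_2=G/(\tau\sqrt{q_0})$. ∎

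Define

$$\Lambda=\frac M{1-\theta},\qquad C_1=G_1+8(1+h)rL\Lambda,\qquad\beta^*=\max\Big\{G,\ \frac{C_1}\tau,\ 4(1+h)L\Lambda C_1\Big\}. \tag{15}$$

The weight $\rho$ must dominate the multipliers of (12), and $\beta$ must dominate $\rho L$, although the multipliers themselves depend on $\beta$. The next proof resolves this circularity by noting that the defects are $O(1/\beta)$ on $\Omega$.

**Theorem 2.** *Let Assumptions 1 and 2 hold, let $\beta\ge\beta^*$, and put $\rho=\beta/(4L)$. Then the SQP step (12)–(13) is a descent optimizer with $m=\beta/4$. Under Assumption 3, $\beta^*$ is independent of $N$.*

**Proof.** Let $(w,x)\in\Omega$ and take the gains of Lemma 2.

*Step length.* The vector with stages $\Delta'_j=-\sum_{i\le j}E_{j,i}g_i$ satisfies the equality constraints of (12). Since $\sum_i\|g_i\|\le2r/\rho=8rL/\beta$, property (a) gives

$$\|\Delta'\|\le8rL\Lambda/\beta\le\tau.$$

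By (b), $\Delta'$ is feasible. By (1) and (c), $\beta\|\Delta-\Delta'\|\le G_1+h\beta\|\Delta'\|$. Therefore

$$\beta\|\Delta\|\le C_1,\qquad\|\Delta\|\le\tau. \tag{16}$$

The bounds $p(c_i(y_i))\le2r$ and $\nu\ge4r/\epsilon$ imply $c_i(y_i)\le-\epsilon/2$. Since $L\tau\le\epsilon/2$, we obtain $w+\Delta\in\mathcal W$. The first constraint of (12) gives $\xi_0+\Delta\xi_0=x$.

*Multipliers.* The equality constraints can be solved for $\Delta\xi$ for any inputs and any right-hand side, so they admit multipliers $\lambda_0,\dots,\lambda_N$. The Lagrangian separates by stages. Each $\Delta_i$ minimizes

$$\hat J_i(\Delta_i)+\tfrac12\Delta_i^TH_i\Delta_i+\lambda_i^T\Delta\xi_i-\lambda_{i+1}^TF_i\Delta_i \tag{17}$$

subject only to its input constraint. Here and below, terms containing $\lambda_{N+1}$ are omitted.

Write the optimality condition of (17) with $v_i=s_i+H_i\Delta_i$, where $s_i\in\partial\hat J_i(\Delta_i)$, and multiply it by $P_i^T$. The normal cone term vanishes by (b) and (16), leaving

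$$\lambda_i=(F_iP_i)^T\lambda_{i+1}-P_i^Tv_i,\qquad\text{so}\qquad\lambda_i=-\sum_{j\ge i}E_{j,i}^Tv_j.$$

For $\gamma\ge1$ this implies $\gamma^{i/2}\|\lambda_i\|\le M\sum_{j\ge i}\theta^{j-i}\gamma^{j/2}\|v_j\|$. Young's convolution inequality yields

$$\|\lambda\|_\gamma\le\Lambda\big(\|s\|_\gamma+h\beta\|\Delta\|_\gamma\big). \tag{18}$$

Taking $\gamma=1$ and using (c), (15) and (16), we find

$$\|\lambda_i\|\le(1+h)\Lambda C_1\le\rho. \tag{19}$$

*Decrease.* Taylor's theorem and $\beta\ge G$ give

$$J_i(y_i+\Delta_i)\le\hat J_i(\Delta_i)+\tfrac12\Delta_i^TH_i\Delta_i. \tag{20}$$

Apply (1) to (17) with comparison point $0$. Using (20) and $F_i\Delta_i=\Delta\xi_{i+1}+g_{i+1}$, we obtain the stagewise estimate

$$J_i(y_i+\Delta_i)+\tfrac\beta2\|\Delta_i\|^2\le J_i(y_i)-\lambda_i^T\Delta\xi_i+\lambda_{i+1}^T(\Delta\xi_{i+1}+g_{i+1}).$$

Multiply by $\gamma^i$, where $1\le\gamma\le2$, and sum. Since $\Delta\xi_0=-g_0$, the multiplier terms add up to

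$$\lambda_0^Tg_0+\sum_{i=1}^N\gamma^{i-1}\lambda_i^Tg_i-(\gamma-1)\sum_{i=1}^N\gamma^{i-1}\lambda_i^T\Delta\xi_i.$$

The new defects satisfy $g_0^+=0$ and $\|g_{i+1}^+\|\le\frac L2\|\Delta_i\|^2$. They contribute at most $\frac{\gamma\rho L}2\|\Delta\|_\gamma^2\le\frac\beta4\|\Delta\|_\gamma^2$ to $\Phi_\gamma$. Consequently,

$$\Phi_\gamma(w+\Delta,x)\le\sum_{i=0}^N\gamma^i\big(J_i(y_i)+\|\lambda_i\|\|g_i\|\big)-\tfrac\beta4\|\Delta\|_\gamma^2+(\gamma-1)\|\lambda\|_\gamma\|\Delta\|_\gamma. \tag{21}$$

For $\gamma=1$, (19) and (21) give (6). The last claim follows from Lemma 2 and (15). ∎

## 7 Time-Distributed SQP

We refer to the controller (5) with the step (12)–(13) as TD-SQP, and we put $\rho=\beta/(4L)$ from now on.

### 7.1 One iteration on the strictly feasible set

**Theorem 3.** *Let Assumptions 1 and 2 hold. Let $N\ge1$ and $h\ge1$, and let $\mathcal C\subset\Gamma_N^\circ$ be compact. There exist $\epsilon,r,\nu,\beta^*$ such that every state in $\mathcal C$ admits a plan with margin $\epsilon$, and such that the following holds for every $\beta\ge\beta^*$ and every $\ell\ge1$.*

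*There are $\bar d,\delta_0>0$, $\omega\in\mathcal{KL}$ and $\chi\in\mathcal K$ for which TD-SQP satisfies (7) and (8) whenever $x_0\in\mathcal C$, $\|\mathbf d\|\le\bar d$, and $\tilde w_0$ has inputs in $\mathcal U$ and lies within $\delta_0$ of some plan with margin $\epsilon$ at $x_0$.*

**Proof.** An input sequence that gives a positive margin at one state gives at least half of that margin at nearby states. A finite cover of $\mathcal C$ therefore provides a common margin $\epsilon\in(0,\epsilon_0)$.

Let $\bar J$ be the maximum of $\sum_il_i(y_i)$ on $\mathcal W$. Put $r=\bar J+1$ and $\nu=4r/\epsilon$, and take $\beta^*$ from (15). Every plan with margin $\epsilon$ has merit at most $\bar J$. By Lipschitz continuity, the stated guesses lie in $\mathcal W$ and have merit at most $r$ when $\delta_0$ is small. Theorems 2 and 1 now apply. ∎

If $\mathbf d=0$ and $\tilde w_0$ is optimal among the plans with margin $\epsilon$, then (8) bounds the closed-loop cost by that optimal value. One iteration thus retains the usual performance guarantee of exact MPC for the tightened problem.

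**Remark 4 (Size of the domain).** If the linear independence constraint qualification holds at a feasible point of (2), then there is a strictly feasible point nearby. Hence $\Gamma_N^\circ$ contains every state at which the nonlinear programming form of (2) has a strongly regular minimizer, as assumed in [1].

The domain is also maximal in the following sense. Suppose that $f_d=f+d$ and $\mathcal Z=\mathcal X\times\mathcal U$, with $\operatorname{Int}\mathcal X=\{c<0\}$. Suppose that some causal controller, started at $x_0\in\operatorname{Int}\mathcal X$, respects the constraints for all small disturbances and steers the undisturbed plant to $0$. The undisturbed trajectory cannot touch the boundary of $\mathcal X$, since an arbitrarily small disturbance would then push it out. It eventually enters $\{c_f<0\}$, so $x_0\in\Gamma_N^\circ$ for some $N$. The sets $\Gamma_N^\circ$ are open and nested, so Theorem 3 covers every compact set of such states.

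### 7.2 Estimates that are uniform in the horizon

The constants in Theorem 1 depend on $N$. To remove this dependence we use $\Phi_\gamma$ with $\gamma=1+t$, without changing the controller. A shift reduces $\Phi_\gamma$ by a fraction of order $t$, while an SQP step increases it by a fraction of order at most $t^2$.

**Theorem 4.** *Let Assumptions 1–3 hold, and fix $\epsilon,r,\nu,h$. Let $\beta\ge\beta^*$, $\ell\ge1$ and $\gamma=1+t$, where*

$$0<t\le\min\Big\{\frac1{8h\Lambda},\ \frac{\sigma\beta}{32\ell\Lambda^2G_2^2}\Big\}. \tag{22}$$

*There is a $\bar d>0$ such that the following holds for every $N\ge1$. If $\tilde w_0\in\mathcal W$, $\Phi_\gamma(\tilde w_0,x_0)\le r$ and $\|\mathbf d\|\le\bar d$, then TD-SQP keeps $(x_k,u_k)\in\mathcal Z$. Moreover, $W_k=\Phi_\gamma(w_k,x_k)$ satisfies $W_0\le\frac32\Phi_\gamma(\tilde w_0,x_0)$ and*

$$q_0\|w_k\|^2\le W_k,\qquad W_{k+1}\le e^{-\sigma t/4}W_k+\frac{\beta L^2}{4t^2}\|d_k\|^2. \tag{23}$$

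Since $x_k$ is a component of $w_k$, (23) gives exponential ISS with a linear gain, and none of its constants depends on $N$.

**Proof.** *The shift.* Let $w\in\mathcal W$. By (3) and (14), the last two stages of $\Sigma(w)$ have weighted cost at most

$$\gamma^{N-1}\big(1+t(1-\sigma)\big)V_f(\xi_N)=(1-\sigma t/\gamma)\,\gamma^NV_f(\xi_N).$$

Every other term of $\Phi_\gamma(\Sigma(w),f(y_0))$ is zero or is a term of $\Phi_\gamma(w,\xi_0)$ multiplied by $1/\gamma\le1-\sigma t/\gamma$. Since $\gamma\le2$,

$$\Phi_\gamma(\Sigma(w),f(y_0))\le e^{-\sigma t/2}\Phi_\gamma(w,\xi_0). \tag{24}$$

*One SQP step.* Let $(w,x)\in\Omega$ and let $\hat x$ be any state. Put

$$a=\|\Delta\|_\gamma,\qquad b=\|x-\hat x\|,\qquad X=\Lambda G_2\sqrt{\Phi_\gamma(w,\hat x)}.$$

By (16), (18), Lemma 2 and (22), $\|\lambda\|_\gamma\le X+\beta a/(8t)$. By (19),

$$\|\lambda_0\|\|g_0\|\le\rho\|\xi_0-\hat x\|+\|\lambda\|_\gamma b.$$

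Thus (21) gives

$$\Phi_\gamma(w+\Delta,x)\le\Phi_\gamma(w,\hat x)-\frac\beta4a^2+\Big(X+\frac{\beta a}{8t}\Big)(ta+b).$$

One term of the product equals $\beta a^2/8$. The other three satisfy

$$Xta\le\frac{\beta a^2}{16}+\frac{4t^2X^2}\beta,\qquad Xb\le\frac{4t^2X^2}\beta+\frac{\beta b^2}{16t^2},\qquad\frac{\beta ab}{8t}\le\frac{\beta a^2}{16}+\frac{\beta b^2}{16t^2}.$$

The terms in $a^2$ cancel. By (22), $8t^2\Lambda^2G_2^2/\beta\le\sigma t/(4\ell)$, so

$$\Phi_\gamma(w+\Delta,x)\le e^{\sigma t/(4\ell)}\Phi_\gamma(w,\hat x)+\frac\beta{8t^2}\|x-\hat x\|^2. \tag{25}$$

*The closed loop.* Note that $e^{\sigma t/4}\le3/2$. Applying (25) $\ell$ times with $\hat x=x=x_0$ gives the bound on $W_0$. Choose $\bar d$ such that

$$\rho L\bar d\le\frac r2,\qquad\frac{\beta L^2\bar d^2}{4t^2}\le\frac{3r}2\big(1-e^{-\sigma t/4}\big).$$

Suppose that $W_k\le3r/2$. Lemma 1 and $\Phi\le\Phi_\gamma$ show that $(\tilde w_{k+1},x_{k+1})\in\Omega$. By Theorem 2, the next $\ell$ iterates also lie in $\Omega$.

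Apply (25) with $\hat x=f(x_k,u_k)$ to the first iteration, and with $\hat x=x_{k+1}$ to the others. Together with (24), this gives the second inequality in (23). It also gives $W_{k+1}\le3r/2$, which closes the induction. Constraint satisfaction and the first inequality in (23) follow from $w_k\in\mathcal W$, Assumption 3 and (14). ∎

**Remark 5 (One tuning for all horizons).** Let $\mathcal C\subset\Gamma_{N_0}^\circ$ be compact, and take $\epsilon$ and $\bar J$ as in the proof of Theorem 3 for the horizon $N_0$. Extend a plan with margin $\epsilon$ to any horizon $N\ge N_0$ using $\kappa_f$. Let $V_0,V_1,\dots$ be the values of $V_f$ along the extension.

By (3), (14) and summation by parts, if $t\le\sigma/2$, the weighted cost of the extension is at most

$$\gamma^{N_0}\Big(V_0+t\sum_{j\ge1}\gamma^{j-1}V_j\Big)\le2\gamma^{N_0}V_0.$$

Hence $\Phi_\gamma\le2\gamma^{N_0}\bar J$. Choosing $r=3\bar J+1$ and then $t$ small, Theorem 4 covers all of $\mathcal C$ for every $N\ge N_0$ with the same parameters.

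### 7.3 Removing the regularization near the origin

**Corollary 1.** *Let Assumptions 1–3 hold, and let $l$ and $V_f$ be quadratic forms. Fix $\epsilon$ and $\nu\ge4/\epsilon$. There is an $r_0>0$, independent of $N$, such that the conclusions of Theorems 2 and 4 hold with $r=r_0$ for the unregularized Gauss–Newton choice $H_i=\nabla^2l_i$.*

**Proof.** These Hessians satisfy (13) with fixed $h$ and $\beta\le L$. The constants $\Lambda,\tau,G_2$ obtained for $r=1$ remain valid for all $r\le1$, and $G_1=G_2\sqrt{2r}$. Hence $C_1\to0$ as $r\to0$, and $\beta$ exceeds the last two entries of the maximum in (15) for small $r$.

The remaining condition $\beta\ge G$ was used only to prove (20). If $2r\le q_0\tau^2$, then every stage is small, and both the penalty and its linearization vanish for $\|\Delta\|\le\tau$. In that case (20) holds with equality. ∎

The weight $\rho$ in Corollary 1 is smaller than that of the regularized scheme. For a common admissible $\gamma$, its merit function is therefore no larger. By (23) and (24), under small disturbances the regularized loop reaches the level $r_0$ within a number of samples independent of $N$. The regularization can then be switched off permanently, which leaves the standard shifted RTI.

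## 8 Two Examples

Both examples have $N=1$ and no disturbance.

### 8.1 Without the shift, no iteration count suffices

Consider

$$f(x,u)=-3x+u,\qquad l(x,u)=(u-2x)^2+x^6,\qquad V_f(x)=x^4,$$

with $\mathcal U=[-2,2]$, $\mathcal Z=[-0.6,0.6]\times\mathcal U$ and $\mathcal X_f=[-0.5,0.5]$. The law $\kappa_f(x)=2x+x^3$ gives $x^+=-x(1-x^2)$. On $\mathcal X_f$ we have $|x^+|\le3/8$ and

$$V_f(x^+)-V_f(x)+l(x,\kappa_f(x))\le-2x^6+6x^8\le0.$$

Thus Assumptions 1 and 2 hold, as do Assumptions 1–3 of [1].

After eliminating the states, the derivative of the cost with respect to $z=\mu_0$ is

$$F(z,x)=2(z-2x)+4(z-3x)^3.$$

Its zero satisfies $\xi_1+2\xi_1^3=-x$. For $|x|\le0.6$ this gives $|\xi_1|<0.5$ and $|z|<1.45$, so the zero is the unique solution of (2). On $\mathcal Z$ we have $2\le\partial F/\partial z\le176$. The optimality condition is therefore strongly regular, which is Assumption 4 of [1]. Projected gradient descent with step size $1/200$ converges q-linearly, with rate $0.99$.

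Run $\ell$ iterations of this method from the previous iterate, as in [1]. With $v_k=u_k-2x_k$, the closed loop is smooth near the origin and has the linearization

$$x_{k+1}=-x_k+v_k,\qquad v_{k+1}=av_k-b(x_{k+1}-x_k), \tag{26}$$

where $a=0.99^\ell$ and $b=2a$. Its characteristic polynomial is $(\zeta+1)(\zeta-a+b)-2b$. This is negative at $\zeta=-1$, so it has a root below $-1$. **The origin is unstable for every finite $\ell$**, contrary to [1, Theorem 4].

The small-gain step in [1] needs the gain of the ideal loop to be linearly bounded near zero, and its assumptions do not imply this. Here the ideal loop is $x^+=-x+2x^3+O(x^5)$, whose gain is of order $s^{1/3}$. Results that assume exponential stability, such as [6], are unaffected.

The step (12) with $H_i=\beta I$ and $\beta>1$ also fails without the shift. To first order, one step changes $v$ by $-v/\beta-\Delta\xi_0/2$. This again gives (26), now with $a=(1-1/\beta)^\ell$ and $b=\frac12(1-1/\beta)^{\ell-1}>0$.

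With the shift, a single iteration is stabilizing in both cases. This follows from Proposition 1 and Theorem 1 for the gradient method, since $\kappa_0=1$, and from Theorem 3 for SQP with $\beta\ge\beta^*$.

### 8.2 Without regularization, the RTI can diverge from an optimal guess

Consider

$$f(x,u)=2x+\sin u,\qquad l(x,u)=x^2+u^2,\qquad V_f(x)=20x^2,$$

with $\mathcal U=[-\pi/2,\pi/2]$, $\mathcal Z=[-1,1]\times\mathcal U$ and $\mathcal X_f=[-0.9,0.9]$. Let $\kappa_f(x)=-\arcsin(\operatorname{sat}(2x))$, where $\operatorname{sat}$ is the projection onto $[-1,1]$.

For $|x|\le1/2$, we have $x^+=0$ and $l\le(1+\pi^2)x^2\le V_f(x)$. For $1/2\le|x|\le0.9$, we have $|x^+|=2|x|-1\le0.8$ and

$$V_f(x)-V_f(x^+)=20(1-|x|)(3|x|-1)\ge3.4>0.81+\pi^2/4\ge l.$$

Thus Assumptions 1–3 hold, and $0.9\in\Gamma_1^\circ$.

Start the shifted Gauss–Newton RTI at $x_0=0.9$ from an optimal plan. The terminal constraint is inactive at this plan because $\pi^2/4+20(0.8)^2<20(0.9)^2$. The plan is therefore a fixed point of the iteration, whether the constraints are imposed exactly or penalized with a small $\epsilon$. It produces $x_1\in[0.8,0.9)$.

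The shifted plan has input $-\pi/2$, where $\partial f/\partial u=0$. In the linearized model the input has no effect, so the subproblem minimizes $u^2$ and returns $u_1=0$. Then $x_2\ge1.6$, which violates the constraint. Afterwards $x_{k+1}-1\ge2(x_k-1)$ for every input, and the state diverges. By Theorem 3, the regularized step robustly stabilizes the plant from the same initial state and plan.

## 9 Conclusions

One regularized SQP step per sample is enough for ISS and exact constraint satisfaction on every compact set of strictly feasible states. No regularity of the solution mapping and no restriction on the sampling time are needed. Under quadratic growth, the guarantees are exponential and uniform in the horizon. The examples show that both the shift and the regularization are needed for a statement of this generality.

The threshold $\beta^*$ is a worst-case bound. It grows, and the certified disturbance margin shrinks, as the margin $\epsilon$ tends to zero. The results also require a nearly feasible initial plan, and they do not assert that transient plans are globally optimal. Sharper tuning rules and formulations without terminal conditions are left open.
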